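# Eigenvalues of morphic subshifts: a short proof from first principles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mercat's description of the eigenvalues of a morphic subshift, including the fact that measurable eigenvalues are continuous. No theorem on eigenvalues, linear recurrence or recognizability is assumed. In particular, Mossé's recognizability theorem is proved along the way, by showing that a certain number of occurrences is nondecreasing and bounded. We also give short proofs of Mercat's companion theorems on S-adic subshifts, on the rational span of the eigenvalues, and on weak mixing.

## 1. Introduction

### The theorem

A *substitution* is a non-erasing morphism of free monoids on finite alphabets. A row vector $u\in\mathbb R^A$ is evaluated on words by $u(a_1\cdots a_m)=\sum u(a_i)$. Thus $u(\omega)=u\operatorname{ab}(\omega)$, where $\operatorname{ab}(\omega)$ is the column vector of letter counts. The matrix $M$ of a substitution $\sigma$ satisfies $u(\sigma(\omega))=(uM)(\omega)$.

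Let $\sigma:A^*\to A^*$ be primitive, meaning that some power of $M$ is positive. A word is *legal* if it occurs in some $\sigma^n(a)$. Let $X\subset A^{\mathbb Z}$ be the set of sequences whose finite factors are legal, and let $S$ be the shift. We call $\sigma$ *aperiodic* if $X$ is infinite.

Let $\tau$ be a morphism defined on $A^*$. It may erase some letters, but not all. Put $h(a)=|\tau(a)|$. The *morphic subshift* $Y$ consists of the points
$$y=S^j\tau(x),\qquad x\in X,\quad 0\le j<h(x_0).$$
Such a pair $(x,j)$ is a *$\tau$-representation* of $y$. The morphism $\tau$ is *recognizable in $X$* if representations are unique.

A real number $t$ is an *eigenvalue* of $Y$ if some measurable $f:Y\to\mathbb T=\mathbb R/\mathbb Z$ satisfies $f\circ S=f+t$ almost everywhere for some invariant probability measure. It is a *continuous eigenvalue* if a continuous $f$ satisfies this equation everywhere.

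A *loop* is a nonempty word $r$, with first letter $a$, such that $ra$ is legal. It is a *return word* if $a$ occurs in it only once. Every loop is a concatenation of return words, and $\sigma$ maps loops to loops.

Let $R\subset\mathbb R^A$ be the span of the vectors $\operatorname{ab}(r)$ of the loops. Its annihilator $R^\circ$ is the space of *real coboundaries*. Let $E\subset\mathbb R^A$ be the subspace whose complexification is the sum of the generalized eigenspaces of $M$ for eigenvalues of modulus at least $1$. Put
$$U=R\cap E,\qquad W=\mathbb Q^A\cap(\mathbb Rh+R^\circ+E^\circ),$$
$$\Delta=\{w\in\mathbb Q^A: wM^n\in\mathbb Z^A\text{ for some }n\ge0\}.$$

**Theorem 1** (Mercat [Me, Theorem 5.1 and Proposition 5.2]). *Let $\sigma$ be primitive and aperiodic, and let $\tau$ be recognizable in $X$. For $t\in\mathbb R$, the following are equivalent.*

- (a) *$t$ is an eigenvalue of $Y$.*
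- (b) *$t\,|\tau\sigma^n(r)|\to0$ modulo $1$ for every loop $r$.*
- (c) *$th$ agrees on $U$ with some $w\in\Delta$.*
- (d) *$t$ is a continuous eigenvalue of $Y$.*

*Consequently, for every $v\in U\otimes\mathbb C$ with $hv=1$, the set of eigenvalues of $Y$ is*
$$(W\cap\Delta)\,v.$$
*One may take $v$ to be the normalized Perron eigenvector. In this formula, $\Delta$ may be replaced by $\bigcup_n\mathbb Z^A(M^+)^n$, where $M^+$ is the pseudo-inverse of $M$.*

Here $M^+$ is obtained by inverting the invertible Jordan blocks of $M$ and transposing the others. Mercat defines $W$ by the solvability of $xCV=wV$, where the rows of $C$ span $\mathbb Rh+R^\circ$ and the columns of $V$ span $E\otimes\mathbb C$. This is the same space.

### Previous work

Host [Ho] characterized the eigenvalues of substitution subshifts by coboundaries and proved their continuity. Ferenczi, Mauduit and Nogueira [FMN] gave a return-word criterion of type (b) and an algebraic characterization. Solomyak [So1] and Clark and Sadun [CS] proved criteria of type (b) for tilings.

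To my knowledge, the only proof of Theorem 1 in this form is Mercat's. He first proves two S-adic theorems, extending work of Berthé, Cecchi Bernales and Yassawi [BCY]. The necessary condition uses a series of lemmas on nested sequences of letters. For measurable eigenvalues, he passes to a return substitution, applies Durand's criterion for linear recurrence [Du], and invokes a result of Cortez, Durand, Host and Maass [CDHM].

The most general S-adic criteria I know are those of Berthé, Cecchi Bernales and Espinoza [BCE]. They are necessary and sufficient for primitive recognizable directive sequences, but concern only continuous eigenvalues.

These approaches construct eigenfunctions using recognizability, which for substitutions is Mossé's theorem [Mo]. Later proofs and extensions of that theorem include [So2, DL, BPR, BPRS, Wa]. The simplified proofs in [BPR, BPRS] go through elementary morphisms and cover more than the primitive case.

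### What is new

The contribution is a simpler proof. Theorem 1 is derived from linear algebra, basic measure theory, elementary facts about primitivity, and the Morse–Hedlund complexity bound.

1. **Recognizability is proved by one monotone count** (Section 3). The count recovers the cutting points and the letters together. I have not found this argument in the literature. The spacing estimate it uses is classical [Mo, So2].
2. **Theorem 1 is one cycle of implications** (Section 4). It needs no nested sequences, return substitutions, linear recurrence theorems, martingales or unique ergodicity.
3. **The S-adic necessary condition follows by rounding an eigenfunction to a finite set** (Theorem 2). This also strengthens [Me, Theorem 4.1]: finite alphabet rank suffices in place of finitely many substitutions. In that generality, [Me] obtains convergence only modulo $1$.
4. **The dimension formula follows from the Galois correspondence** (Theorem 3). We identify the rational span of the eigenvalues as an explicit fixed field, which replaces the dimension count in [Me].

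Several ingredients are classical ideas, proved here in the form needed. Lemma 1, the rounding step in (b)⇒(c), and the approximation of eigenfunctions on towers go back to Host. The implication (a)⇒(b) is a partial rigidity argument like that of [So1]. Theorem 3 is close in spirit to the algebraic criterion of [FMN].

## 2. Preliminaries

One construction serves both Theorem 1 and the S-adic theorem, so we use notation covering both.

A *directive sequence* consists of substitutions $\sigma_n:A_{n+1}^*\to A_n^*$, with matrices $M_n$. Write $\sigma_{[k,n)}=\sigma_k\cdots\sigma_{n-1}$, and similarly $M_{[k,n)}$. The sequence is *primitive* if for every $k$ some $M_{[k,n)}$ is positive. The legal words of level $k$ are the factors of the words $\sigma_{[k,n)}(a)$. They define a subshift $X_k$ and its loops as above.

For a primitive sequence with $X_0\ne\emptyset$, we use the following elementary facts (see [DP]).

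- For fixed $k$, we have $\min_a|\sigma_{[k,n)}(a)|\to\infty$. Each legal word of level $k$ occurs in every $\sigma_{[k,n)}(a)$ once $n$ is large.
- $X_k$ is the set of shifts of points of $\sigma_{[k,n)}(X_n)$. In particular, every legal word occurs with bounded gaps in every point.

We also use the Morse–Hedlund bound: an infinite subshift has at least $q+1$ words of length $q$, for every $q\ge1$.

Put $\theta_n=\tau\sigma_{[0,n)}$ and $h_n(a)=|\theta_n(a)|$. Then $\min_a h_n(a)\to\infty$. **In Theorem 1, $\sigma_n=\sigma$, $X_n=X$ and $h_n=hM^n$.**

Let $(x',j')$ be a $\theta_{n+1}$-representation of $y$. Write $\sigma_n(x'_0)=PaQ$, where $a$ is a letter and $h_n(P)\le j'<h_n(Pa)$. Then
$$(x,j)=\bigl(S^{|P|}\sigma_n(x'),\ j'-h_n(P)\bigr)\tag{1}$$
is a $\theta_n$-representation of $y$. If $\theta_n$ and $\sigma_n$ are recognizable, then $y$ determines $(x,j)$, and $x$ determines $(x',|P|)$. Hence $\theta_{n+1}$ is recognizable.

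**Lemma 1.** *Fix a level $k$ and a row vector $u\in\mathbb R^{A_k}$.*

*(i) If $u$ is integer-valued on loops, there are $z\in\mathbb Z^{A_k}$ and $g:A_k\to[0,1)$ such that*
$$u(a)=z(a)+g(b)-g(a)\qquad\text{for every legal word }ab.$$
*In particular, $u=z$ on loops.*

*(ii) If $u$ vanishes on loops, it takes finitely many values on legal words.*

*Proof.* Fix $x\in X_k$. Every legal word occurs in $x_{[0,\infty)}$. If $i<j$ and $x_i=x_j$, then $x_{[i,j)}$ is a loop.

In case (i), the fractional part of $u(x_{[0,i)})$ is therefore a function $g(x_i)$. For legal $ab$, the number $g(b)$ is the fractional part of $g(a)+u(a)$. Take $z(a)=\lfloor g(a)+u(a)\rfloor$.

In case (ii), $u(x_{[0,i)})$ itself is a function of $x_i$, and every value on a legal word is a difference of two such numbers. ∎

In the setting of Theorem 1, fix $p$ such that every $\sigma^p(a)$ contains all legal words of length two, and hence all letters. Let $K=\max_a|\sigma^p(a)|$. For any morphism $\theta$, any letters $a,b$ and any $n\ge p$,
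$$|\theta\sigma^n(a)|\le K\max_{e\in A}|\theta\sigma^{n-p}(e)|\le K|\theta\sigma^n(b)|.\tag{2}$$

## 3. Recognizability by counting

**Lemma 2** (Mossé's theorem). *A primitive aperiodic substitution $\sigma$ is recognizable in $X$.*

*Proof.* For a letter $a$ and a word $\omega$, let $N_n(a,\omega)$ be the number of occurrences of $\sigma^n(a)$ in $\sigma^n(\omega)$. Applying $\sigma$ sends distinct occurrences to distinct occurrences. Hence $N_n(a,\omega)$ is nondecreasing in $n$.

*The count is bounded.* Let $n\ge p$ and $m_n=\min_b|\sigma^n(b)|$. The word $\sigma^{n+p}(a)$ contains $\sigma^n(bc)$ for every legal $bc$. So for $1\le q\le m_n$ it contains all legal words of length $q$, and there are at least $q+1$ of these. It therefore cannot have period $q$. Thus its occurrences are more than $m_n$ apart, and (2) gives
$$N_{n+p}(a,\omega)\le 1+\frac{|\sigma^{n+p}(\omega)|}{m_n}\le1+K|\sigma^p(\omega)|.$$

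*Eventually no new occurrences appear.* We can now fix $n\ge p$ such that $N_{n+1}(a,\omega)=N_n(a,\omega)$ for all letters $a$ and all words $\omega$ of length $K+1$. Every $x\in X$ is a concatenation of blocks $\sigma^n(b)$. By (2), an occurrence of $\sigma^{n+1}(a)$ in $\sigma(x)$ has length at most $Km_{n+1}$, so it lies in the image of $K+1$ consecutive blocks. Equality of the counts gives:

> $(*)$ For every $x\in X$ and $a\in A$, each occurrence of $\sigma^{n+1}(a)$ in $\sigma(x)$ is the image of an occurrence of $\sigma^n(a)$ in $x$.

*Representations are unique.* A $\sigma$-representation $(x,j)$ of $y$ partitions $\mathbb Z$ into the intervals occupied by the words $\sigma(x_i)$. Label these intervals by the letters $x_i$. The labelled partition determines $(x,j)$.

Let $(x',j')$ be another representation of $y$, and cut $x'$ into blocks $\sigma^n(a)$. Each block produces an occurrence of $\sigma^{n+1}(a)$ in $y$. By $(*)$, this occurrence is also the image of the same word $\sigma^n(a)$ in $x$. So the two labelled partitions agree on it. These occurrences cover $\mathbb Z$, and hence $(x,j)=(x',j')$. ∎

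## 4. Proof of Theorem 1

The implication (d)⇒(a) is immediate.

### (a)⇒(b)

Let $f$ be an eigenfunction for the invariant probability measure $\mu$, and put $\Phi=e^{2\pi if}$. Let $r$ be a loop with first letter $a$, and put $q_n=h_n(r)$. Choose $\ell$ such that every $\sigma^\ell(b)$ contains $ra$. Set $D=K\max_b|\sigma^\ell(b)|$.

Fix $m$ and consider
$$Z_n=\{y\in Y:\ y_{[-m,m]}=y_{[q_n-m,\,q_n+m]}\}.$$
Take $n\ge p$ so large that $h_n(a)>4m$. Every $y\in Y$ is a concatenation of blocks $\theta_n(\sigma^\ell(b))$, each of length at most $Dh_n(a)$ by (2). Each block contains $\theta_n(ra)$, and hence two copies of $\theta_n(a)$ at distance $q_n$. So each block contains at least $h_n(a)-2m\ge h_n(a)/2$ positions $i$ with $S^iy\in Z_n$.

Every orbit therefore visits $Z_n$ with lower frequency at least $1/(2D)$. By Fatou's lemma, $\mu(Z_n)\ge1/(2D)$.

If $\varphi:Y\to\mathbb C$ depends only on $y_{[-m,m]}$, then $\varphi\circ S^{q_n}=\varphi$ on $Z_n$. Hence, for all large $n$,
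$$\frac{|e^{2\pi itq_n}-1|}{2D}\le\int_{Z_n}|\Phi\circ S^{q_n}-\Phi|\,d\mu\le2\|\Phi-\varphi\|_{L^1(\mu)}.$$
As $m$ varies, these functions $\varphi$ are dense in $L^1(\mu)$, and $D$ does not depend on $m$. Thus $tq_n\to0$ modulo $1$.

### (b)⇒(c)

Let $\Gamma\subset\mathbb Z^A$ be the group generated by the vectors of the loops. It is a lattice in $R$, and $M\Gamma\subset\Gamma$. Rounding the values of $th_n$ on a basis of $\Gamma$, we obtain from (b) linear forms $e_n\to0$ on $R$ such that $th_n-e_n$ is integer-valued on $\Gamma$.

The form $e_{n+1}-e_nM$ is integer-valued on $\Gamma$ and tends to $0$. So it vanishes for all $n\ge k$, for some $k$. Extend $e_k$ arbitrarily to $\mathbb R^A$. Lemma 1 gives $z\in\mathbb Z^A$ with $th_k-z=e_k$ on $R$.

Let $d=|A|$. Since $\mathbb Q^AM^d=\mathbb Q^AM^{k+d}$, there is a rational $w$ with $wM^{k+d}=zM^d$. Then $w\in\Delta$, and for $n\ge k+d$ we have, on $R$,
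$$(th-w)M^n=(th_k-z)M^{n-k}=e_n\longrightarrow0.$$

The linear forms $u$ on $U$ with $uM^n\to0$ make up an invariant space on which all eigenvalues of $M$ have modulus less than $1$. All eigenvalues of $M|_U$ have modulus at least $1$, so this space is zero. Hence $th=w$ on $U$.

### (c)⇒(d)

We state the construction for any primitive directive sequence. Write $|\sigma_n|=\max_a|\sigma_n(a)|$, and let $\|\cdot\|$ be the maximum norm.

**Lemma 3.** *Suppose that every $\theta_n$ is recognizable in $X_n$. Let $s\in\mathbb R^{A_k}$ be such that $th_k-s$ is integer-valued on the loops of $X_k$. Put $s_n=sM_{[k,n)}$. If $\sum_{n\ge k}|\sigma_n|\,\|s_n\|<\infty$, then $t$ is a continuous eigenvalue of $Y$.*

*Proof.* Take $g$ from Lemma 1 applied to $th_k-s$. Define continuous maps $g_n:X_n\to\mathbb T$ by $g_k(x)=g(x_0)$ and $g_{n+1}=g_n\circ\sigma_n$. Telescoping gives
$$g_n(S^ix)-g_n(x)=(th_n-s_n)(x_{[0,i)})\pmod1.\tag{3}$$

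Take $n\ge k$ large enough that $\theta_n$ is non-erasing. Define $f_n:Y\to\mathbb T$ by
$$f_n(y)=g_n(x)+tj,$$
where $(x,j)$ is the $\theta_n$-representation of $y$. The map $(x,j)\mapsto y$ is a continuous bijection between compact metric spaces, so $f_n$ is continuous.

By (1) and (3), $f_{n+1}(y)-f_n(y)=s_n(P)$ for a word $P$ of length less than $|\sigma_n|$. Hence $f_n$ converges uniformly to a continuous $f$.

The representation of $Sy$ is either $(x,j+1)$ or $(Sx,0)$. Accordingly, by (3), $f_n(Sy)-f_n(y)-t$ is either $0$ or $-s_n(x_0)$. In the limit, $f\circ S=f+t$. ∎

Now assume (c). Since $U^\circ=R^\circ+E^\circ$, we can write $th=w+c+u$ with $c\in R^\circ$ and $u\in E^\circ$. By the definition of $E$, the vectors $uM^n$ tend to $0$ exponentially fast.

Choose $k$ with $wM^k\in\mathbb Z^A$. Then $th_k-uM^k=wM^k+cM^k$ is integer-valued on loops. Every $\theta_n$ is recognizable by Lemma 2 and (1). Lemma 3 with $s=uM^k$ gives (d).

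### The formula

A rational vector $w$ lies in $W$ exactly when $w=th$ on $U$ for some real $t$. In that case $t=wv$. So (c) says precisely that $t\in(W\cap\Delta)v$.

If $c\in R^\circ$, then $cM^n$ is bounded by Lemma 1(ii). Thus $c$ annihilates the Perron eigenvector, whose eigenvalue exceeds $1$. That vector therefore lies in $U$. It is positive, so it can be normalized by $hv=1$.

For the last assertion, split the space of row vectors into the eventual image of $M$ and its generalized kernel. Both are defined over $\mathbb Q$, and the second annihilates $E$. The matrix $M^+$ inverts $M$ on the first and is nilpotent on the second.

Let $w\in W\cap\Delta$. For large $n$, the vector $wM^n$ is integral, and $w'=wM^n(M^+)^n$ is the component of $w$ in the eventual image. So $w'\in W$ and $w'v=wv$. Conversely, if $w=z(M^+)^n\in W$ with $z$ integral, then $wM^{n+d}=zM^d$, so $w\in\Delta$. This completes the proof of Theorem 1. ∎

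**Remark.** The theorem also holds for one-sided subshifts. Their invariant measures and eigenfunctions lift to the two-sided subshift. Conversely, a continuous eigenfunction satisfies
$$f(y)-f(y')=f(S^my)-f(S^my')\qquad\text{for all }m,\tag{4}$$
so by uniform continuity it depends only on $y_{[0,\infty)}$.

## 5. S-adic subshifts

In this section $\tau$ is the identity, so $Y=X_0$ and $h_n=(1,\dots,1)M_{[0,n)}$.

**Theorem 2.** *Let $(\sigma_n)$ be a primitive directive sequence with $X_0\neq\emptyset$.*

*(i) Suppose that $\liminf|A_n|<\infty$ and that $t$ is a continuous eigenvalue of $X_0$. Then there are $k$ and $c\in\mathbb R^{A_k}$, integer-valued on the return words of $X_k$, such that*
$$\|(th_k+c)M_{[k,n)}\|\longrightarrow0.$$

*(ii) Suppose that each $\sigma_n$ is recognizable in $X_{n+1}$. If $c\in\mathbb R^{A_k}$ is integer-valued on the return words of $X_k$ and*
$$\sum_{n\ge k}|\sigma_n|\,\|(th_k+c)M_{[k,n)}\|<\infty,$$
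*then $t$ is a continuous eigenvalue of $X_0$.*

For sequences with finitely many distinct substitutions, these are Theorems 4.1 and 4.2 of [Me]. Convergence of the series in the latter is understood as summability of the norms, as in its proof there.

*Proof.* Part (ii) is Lemma 3 with $s=th_k+c$.

For (i), let $f$ be a continuous eigenfunction, and put $\phi_n=f\circ\theta_n:X_n\to\mathbb T$. Then
$$\phi_n(Sx)=\phi_n(x)+th_n(x_0),\qquad \phi_{n+1}=\phi_n\circ\sigma_n.\tag{5}$$
Let $\varepsilon_n$ be the largest distance between $\phi_n(x)$ and $\phi_n(x')$ when $x_0=x'_0$. For such a pair, $\theta_n(x)$ and $\theta_n(x')$ agree on $[0,h_n(x_0))$. Applying (4) with $m=\lfloor h_n(x_0)/2\rfloor$ shows that $\varepsilon_n\to0$.

*A finite set.* The nonempty compact sets $F_n=\phi_n(X_n)$ decrease, and $F_n$ is covered by $|A_n|$ sets of diameter at most $\varepsilon_n$. So $F=\bigcap F_n$ is nonempty and has at most $\liminf|A_n|$ points. By compactness,
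$$\eta_n:=\max_{\xi\in F_n}\operatorname{dist}(\xi,F)\longrightarrow0.$$

*Rounding to $F$.* Choose $\gamma>0$ such that distinct points of the preimage of $F$ in $\mathbb R$ are more than $3\gamma$ apart. Choose $k$ with $\varepsilon_k,\eta_k\le\gamma$. For $x\in X_k$, let $\delta(x)$ be the unique real number with $|\delta(x)|\le\gamma$ and $\phi_k(x)-\delta(x)\in F$. The choice of $\gamma$ gives, for real $e$,
$$\phi_k(x')=\phi_k(x)+e,\quad |e|\le\gamma\quad\Longrightarrow\quad\delta(x')=\delta(x)+e.\tag{6}$$

If $x_0=x'_0$, the hypothesis of (6) holds for some $e$. By (5), it also holds for $Sx,Sx'$ with the same $e$. Hence $\delta(Sx)-\delta(x)$ depends only on $x_0$. Call this real number $s(x_0)$. Then
$$s(x_{[0,i)})=\delta(S^ix)-\delta(x).\tag{7}$$

Any loop can be written as $r=x_{[0,i)}$ with $x_i=x_0$. By (5), (6) and (7), we get $s(r)\equiv th_k(r)\pmod 1$. So $c=s-th_k$ is integer-valued on loops.

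Finally, take $x'\in X_n$, and apply (7) with $x=\sigma_{[k,n)}(x')$ and $i=|\sigma_{[k,n)}(x'_0)|$. Both $\phi_k(x)$ and $\phi_k(S^ix)$ lie in $F_n$. Therefore $\|sM_{[k,n)}\|\le2\eta_n\to0$. ∎

## 6. The rational span and weak mixing

Return to the hypotheses of Theorem 1. Let $\mathbb K\subset\mathbb C$ be the splitting field of the characteristic polynomial of $M$, and let $G$ be its Galois group. Decompose the $\mathbb K$-span of $\Gamma$ into the generalized eigenspaces $R_\beta$ of $M$. Acting on coordinates, $\psi\in G$ maps $R_\beta$ onto $R_{\psi\beta}$. Put
$$\mathcal B=\{\beta:\ |\beta|\ge1,\ hR_\beta\ne0\}.$$
This set contains the Perron eigenvalue. The *graph of $\mathcal B$* is the union of the complete graphs on the sets $\psi\mathcal B$, for $\psi\in G$. Let $H$ be the subgroup generated by the elements $\psi$ with $\psi\mathcal B\cap\mathcal B\ne\emptyset$.

**Theorem 3.** *The $\mathbb Q$-span of the eigenvalues of $Y$ is the fixed field $\mathbb K^H$. Its dimension is the number of connected components of the graph of $\mathcal B$.*

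*Suppose moreover that $\det M=\pm1$, that $R^\circ=0$, and that the entries of $h$ have greatest common divisor $1$. Then $Y$ is weakly mixing (its only eigenvalues are the integers) if and only if this graph is connected.*

*Proof.* Since $\mathbb Z^A\subset\Delta\subset\mathbb Q^A$, Theorem 1 shows that the span consists of the real $t$ such that $th$ agrees with a single rational vector $w$ on all $R_\beta$ with $|\beta|\ge1$.

Take such $t$ and $w$. For $\beta\in\mathcal B$, choose $v\in R_\beta$ with $hv=1$. Then $t=wv\in\mathbb K$. If also $\psi\beta\in\mathcal B$, then $\psi t=w(\psi v)=t\,h(\psi v)=t$. Hence $t\in\mathbb K^H$.

Conversely, let $t\in\mathbb K^H$. Complex conjugation fixes the Perron eigenvalue, so it belongs to $H$, and $t$ is real. Put $t_\alpha=\psi t$ if $\alpha\in\psi\mathcal B$, and $t_\alpha=0$ if $\alpha\notin G\mathcal B$. This is well defined because $H$ fixes $t$.

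The linear form equal to $t_\alpha h$ on each $R_\alpha$ commutes with $G$. It is therefore rational on $\Gamma$, and extends to a rational row vector $w$. If $|\beta|\ge1$, then either $\beta\in\mathcal B$ and $t_\beta=t$, or $h$ vanishes on $R_\beta$. In both cases $w=th$ on $R_\beta$. So $t$ lies in the span.

Two sets $\psi\mathcal B$ and $\psi'\mathcal B$ meet exactly when $\psi^{-1}\psi'$ is one of the defining generators of $H$. They thus lie in the same component exactly when $\psi H=\psi'H$. The number of components is $[G:H]=[\mathbb K^H:\mathbb Q]$.

In particular, weak mixing implies that the graph is connected. For the converse, the additional hypotheses give $\Delta=\mathbb Z^A$ and $U=E$. If the graph is connected, every eigenvalue $t$ is rational, and $(th-w)M^n\to0$ for some $w\in\mathbb Z^A$. These vectors have bounded denominators, so they eventually vanish. Since $M$ is invertible, $th=w$. The condition on the greatest common divisor gives $t\in\mathbb Z$. ∎

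This proves Theorems 6.2 and 6.3 of [Me], once we account for a difference in the definition of $\mathcal B$ in the latter. For $\beta$ not a root of unity, Mercat tests $h$ on the full generalized eigenspaces of $\beta$ and its conjugates. He also includes all eigenvalues that are roots of unity as soon as $hR_\zeta\neq0$ for one such $\zeta$.

By Lemma 1(ii), each $c\in R^\circ$ has a finite orbit under $M$. So the eigenvalues of $M$ on $\mathbb R^A/R$ are zero or roots of unity, and for every other $\beta$ the space $R_\beta$ is the full generalized eigenspace. The condition $hR_\beta\ne0$ is Galois invariant. The two sets therefore coincide unless both contain roots of unity. In that case each contains a full Galois orbit, and both graphs are connected.

## References

- **[BCE]** V. Berthé, P. Cecchi Bernales, B. Espinoza, *Continuous eigenvalues of minimal subshifts via S-adic representations and coboundaries*, arXiv:2602.04833.
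- **[BCY]** V. Berthé, P. Cecchi Bernales, R. Yassawi, *Coboundaries and eigenvalues of finitary S-adic systems*, arXiv:2202.07270.
- **[BPR]** M.-P. Béal, D. Perrin, A. Restivo, *Recognizability of morphisms*, arXiv:2110.10267.
- **[BPRS]** M.-P. Béal, D. Perrin, A. Restivo, W. Steiner, *Recognizability in S-adic shifts*, arXiv:2302.06258.
- **[CDHM]** M. I. Cortez, F. Durand, B. Host, A. Maass, *Continuous and measurable eigenfunctions of linearly recurrent dynamical Cantor systems*, J. London Math. Soc. 67 (2003), 790–804.
- **[CS]** A. Clark, L. Sadun, *When size matters: subshifts and their related tiling spaces*, Ergodic Theory Dynam. Systems 23 (2003), 1043–1057.
- **[DL]** F. Durand, J. Leroy, *The constant of recognizability is computable for primitive morphisms*, J. Integer Seq. 20 (2017), Article 17.4.5.
- **[DP]** F. Durand, D. Perrin, *Dimension Groups and Dynamical Systems*, Cambridge University Press, 2022.
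- **[Du]** F. Durand, *Linearly recurrent subshifts have a finite number of non-periodic subshift factors*, Ergodic Theory Dynam. Systems 20 (2000), 1061–1078; corrigendum, 23 (2003), 663–669.
- **[FMN]** S. Ferenczi, C. Mauduit, A. Nogueira, *Substitution dynamical systems: algebraic characterization of eigenvalues*, Ann. Sci. École Norm. Sup. 29 (1996), 519–533.
- **[Ho]** B. Host, *Valeurs propres des systèmes dynamiques définis par des substitutions de longueur variable*, Ergodic Theory Dynam. Systems 6 (1986), 529–540.
- **[Me]** P. Mercat, *Coboundaries and eigenvalues of morphic subshifts*, arXiv:2404.13656.
- **[Mo]** B. Mossé, *Puissances de mots et reconnaissabilité des points fixes d'une substitution*, Theoret. Comput. Sci. 99 (1992), 327–334; *Reconnaissabilité des substitutions et complexité des suites automatiques*, Bull. Soc. Math. France 124 (1996), 329–346.
- **[So1]** B. Solomyak, *Dynamics of self-similar tilings*, Ergodic Theory Dynam. Systems 17 (1997), 695–738.
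- **[So2]** B. Solomyak, *Nonperiodicity implies unique composition for self-similar translationally finite tilings*, Discrete Comput. Geom. 20 (1998), 265–279.
- **[Wa]** J. J. Walton, *Recognisability for generalised hierarchical pattern spaces of finite local complexity*, arXiv:2509.21001.
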